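\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bb}{\mathbf}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}

\begin{document}

\title[Cobham's theorem for asymptotically regular sequences]{A short proof of Cobham's theorem for asymptotically regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny proved that an integer sequence which is $k$-regular and asymptotically $\ell$-regular, for coprime $k$ and $\ell$, agrees almost everywhere with a linear recurrence sequence. We give a short proof which uses only linear algebra and the density of an irrational rotation. The argument extends to multiplicatively independent bases, and also proves Konieczny's conjecture on sequences that are asymptotically regular in both bases.
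\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Regular sequences, introduced by Allouche and Shallit \cite{AS92}, are the linear counterpart of automatic sequences. Both classes are described by the \emph{$k$-kernel}, which for a base $k\geq 2$ and a sequence $\bb a=(a_n)_{n=0}^\infty$ is
\[
\cN_k(\bb a):=\set{(a_{k^in+r})_{n=0}^\infty}{i\geq 0,\ 0\leq r<k^i}.
\]
An integer sequence is \emph{$k$-regular} if the $\ZZ$-module spanned by its $k$-kernel is finitely generated. Write $\bb a\simeq\bb b$ if $a_n=b_n$ \emph{almost everywhere}, that is, outside a set of density zero. Following Konieczny \cite{Kon24}, call $\bb a$ \emph{asymptotically $k$-regular} if the quotient of that module by $\simeq$ is finitely generated.

Cobham \cite{Cob} showed that a sequence which is automatic in two multiplicatively independent bases is eventually periodic. Bell \cite{Bel} showed that a sequence which is regular in two such bases satisfies a linear recurrence. Versions of Cobham's theorem that allow errors on a set of density zero were obtained in \cite{BK} and \cite{Kon23}. The two directions meet in \cite[Thm.~7.2]{Kon24}: \emph{if $k$ and $\ell$ are coprime and an integer sequence $\bb a$ is $k$-regular and asymptotically $\ell$-regular, then $\bb a$ agrees almost everywhere with a $k$-regular integer sequence satisfying a linear recurrence.}

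Our aim is to prove this theorem directly. The original proof, which is the only one we know of, reduces $\bb a$ modulo primes and applies the asymptotic Cobham theorem \cite[Thm.~B]{Kon23} to each reduction. It returns to characteristic zero through several results of \cite{Bel}, one of which is needed with a uniform bound extracted from its proof. This settles the case where the digit operators are invertible, and a further argument gives the general case. The approaches to Bell's theorem through Mahler equations \cite{AB,SS} start from exact identities in both bases, which are not available here. The proof below uses no form of Cobham's or Bell's theorem, no automata, no reduction modulo primes and no division into cases.

In Section \ref{sec:basic} we record two standard facts, with proofs.

In Section \ref{sec:rec} we show that a sequence which is asymptotically regular in two coprime bases satisfies a linear recurrence almost everywhere. This is the new step. Within a $d$-dimensional space of sequences, vanishing can be tested on at most $d$ residue classes modulo $q$, however large $q$ is. The recurrence then comes from $d^2$ linear equations in $d^2+1$ unknowns.

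In Section \ref{sec:reg} we finish the proof of Konieczny's theorem, stated there as Theorem \ref{thm:main}. Regularity in base $k$ gives long intervals on which the recurrence has no exceptions, and we glue together their dilates by powers of $\ell$.

In Section \ref{sec:bases}, which is not needed for that proof, we replace coprimality with multiplicative independence. In particular, we prove \cite[Conj.~7.5]{Kon24}.

\subsection{Notation}

We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[N]=\{0,\dots,N-1\}$. Sequences are indexed by $\NN_0$, and $\CC^\infty$ and $\ZZ^\infty$ denote the sets of complex and of integer sequences. Let $V$ be the vector space $\CC^\infty/{\simeq}$. We use the same letter for a sequence and for its class in $V$.

Let $\cK_k(\bb a)\subseteq\CC^\infty$ be the complex span of $\cN_k(\bb a)$, and let $\tK_k(\bb a)$ be its image in $V$. We call a complex sequence $k$-regular if $\dim\cK_k(\bb a)<\infty$, and asymptotically $k$-regular if $\dim\tK_k(\bb a)<\infty$. For integer sequences these conditions follow from the ones given above, which from now on we distinguish by the words ``over $\ZZ$''.

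\section{Basic properties}\label{sec:basic}

For $q\in\NN$ and $r\in\NN_0$ put $T_{q,r}\bb a:=(a_{qn+r})_{n=0}^\infty$, and let $S:=T_{1,1}$ be the shift. These linear maps respect $\simeq$, so they also act on $V$. They satisfy
\begin{equation}\label{eq:compose}
T_{q,r}T_{Q,s}=T_{qQ,\,Qr+s},\qquad T_{q,r}S=T_{q,r+1},\qquad ST_{q,r}=T_{q,r+q}=T_{q,r}S^q.
\end{equation}
We have $T_{q,r}\bb a\simeq\bb 0$ precisely when $\bb a$ vanishes almost everywhere on the class $r\bmod q$. Hence $S$ is injective on $V$, and for each $q$ the only element of $V$ annihilated by all the maps $T_{q,r}$, $r\in[q]$, is zero.

The following closure property is well known for regular sequences \cite{AS92}.

\begin{lemma}\label{lem:closure}
If $\bb a\in\CC^\infty$ is $k$-regular, then so is every linear combination of sequences $T_{q,r}\bb a$. The same holds for asymptotic $k$-regularity.
\end{lemma}
\begin{proof}
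For $t\in[k^i]$ write $qt+r=k^is+t'$ with $t'\in[k^i]$. Then $s<q+r$, and $T_{k^i,t}T_{q,r}=T_{q,s}T_{k^i,t'}$ by \eqref{eq:compose}. Thus $\cK_k(T_{q,r}\bb a)\subseteq\sum_{s<q+r}T_{q,s}\cK_k(\bb a)$. Also, $\cK_k(\lambda\bb b+\mu\bb c)\subseteq\cK_k(\bb b)+\cK_k(\bb c)$. Both inclusions pass to $V$.
\end{proof}

For $m,h\in\NN$ let
\[
\cE(m,h):=\set{\bb u\in\CC^\infty}{(S^m-1)^h\bb u=\bb 0}.
\]
This is the space of \emph{quasi-polynomials} given on each residue class modulo $m$ by a polynomial of degree less than $h$. It is therefore preserved by every $T_{q,r}$, and it is contained in $\cE(m',h)$ whenever $m\mid m'$.

\begin{lemma}\label{lem:quasi}
Any values prescribed at $mh$ consecutive positions extend to a unique $\bb u\in\cE(m,h)$. If these values are integers, then $\bb u\in\ZZ^\infty$ and $\bb u$ is $k$-regular over $\ZZ$ for every $k\geq2$.
\end{lemma}
\begin{proof}
The leading and constant coefficients of $(z^m-1)^h\in\ZZ[z]$ are $\pm1$, so the recurrence can be run in both directions without division. If $\bb u\in\ZZ^\infty$, then $\cN_k(\bb u)$ spans a submodule of $\cE(m,h)\cap\ZZ^\infty\cong\ZZ^{mh}$.
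\end{proof}

\section{Linear recurrences}\label{sec:rec}

A sequence that is asymptotically automatic in two multiplicatively independent bases satisfies $S^m\bb a\simeq\bb a$ for some $m\in\NN$ \cite[Thm.~A]{Kon23}. We prove a linear analogue.

\begin{proposition}\label{prop:rec}
Let $k,\ell\geq2$ be coprime, and let $\bb a\in\CC^\infty$ be asymptotically $k$-regular and asymptotically $\ell$-regular. Then there are $m,h\in\NN$ such that $(S^m-1)^h\bb f\simeq\bb 0$ for all $\bb f\in\cN_\ell(\bb a)$, and in particular for $\bb f=\bb a$.
\end{proposition}

We first find some recurrence for $\bb a$, and then determine its roots. Put
\[
W_q(\bb a):=\linspan\set{T_{q,r}\bb a}{r\in[2q]}\subseteq V.
\]
As in \cite{Kre}, the range of residues is doubled to leave room for shifts. Indeed, by \eqref{eq:compose},
\begin{equation}\label{eq:window}
T_{q,r}P(S)\bb a\in W_q(\bb a)\qquad\text{for $r\in[q]$ and $P\in\CC[z]$ with $\deg P\leq q$.}
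\end{equation}

The proof of \cite[Thm.~7.2]{Kon24} shows that a certain combination of shifts of $\bb a$ vanishes by restricting it to classes modulo $\ell^j$, using coprimality, and letting those classes exhaust almost all of $\NN_0$. We borrow this scheme. There, the combination must be known in advance to vanish on nearly all classes modulo $k^i$. Here a bounded number of classes is enough.

\begin{lemma}\label{lem:count}
Let $\bb a\in\CC^\infty$ and $d,q\in\NN$ with $q>d^2$. Let $Q_1<Q_2<\cdots$ be positive integers coprime to $q$, each dividing the next. Suppose that $W_q(\bb a)$ and $W:=\sum_jW_{Q_j}(\bb a)$ both have dimension at most $d$. Then $P(S)\bb a\simeq\bb 0$ for some non-zero $P\in\CC[z]$ of degree at most $d^2$.
\end{lemma}
\begin{proof}
Passing to a subsequence, we may assume that $Q_1>q$ and that all $Q_j$ have the same residue $c$ modulo $q$.

The maps $T_{q,r}$, $r\in[q]$, have trivial common null space in $W$. Select them one at a time, so that each lowers the dimension of the common null space of those already selected. This gives a set $R\subseteq[q]$ with $\#R\leq d$ such that
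\begin{equation}\label{eq:test}
\text{if $\bb w\in W$ and $T_{q,r}\bb w\simeq\bb 0$ for all $r\in R$, then $\bb w\simeq\bb 0$.}
\end{equation}

Consider $\bb b=P(S)\bb a$ with $\deg P\leq d^2$. By \eqref{eq:window}, asking that $\bb b$ vanish almost everywhere on a given class modulo $q$ imposes at most $d$ homogeneous linear conditions on the $d^2+1$ coefficients of $P$. We can therefore choose $P\neq0$ so that
\begin{equation}\label{eq:vanish}
\text{$\bb b$ vanishes almost everywhere on the class $cr\bmod q$ for each $r\in R$.}
\end{equation}

Let $j\in\NN$ and let $s\in[Q_j]$ be a multiple of $q$. By \eqref{eq:window}, the sequence $\bb w=T_{Q_j,s}\bb b$ lies in $W$. For $r\in R$, the sequence $T_{q,r}\bb w$ lists the values of $\bb b$ at the positions
\[
Q_j(qn+r)+s\equiv cr\pmod q,
\]
so $T_{q,r}\bb w\simeq\bb 0$ by \eqref{eq:vanish}. Now \eqref{eq:test} gives $\bb w\simeq\bb 0$. Thus, for every $j$, the sequence $\bb b$ vanishes almost everywhere on
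\[
A_j:=\set{Q_jn+s}{n\in\NN_0,\ s\in[Q_j],\ q\mid s}.
\]

It remains to see that these sets exhaust almost all integers. The complement of $A_1\cup\dots\cup A_j$ is a union of classes $s\bmod Q_j$ with $s\in[Q_j]$. Each of them splits into the classes $s+tQ_j\bmod Q_{j+1}$ with $t\in[Q_{j+1}/Q_j]$. The ratio $Q_{j+1}/Q_j$ exceeds $1$ and is congruent to $1$ modulo $q$, so it exceeds $q$. Among any $q$ consecutive values of $t$, one satisfies $q\mid s+tQ_j$. Hence a proportion at least $1/(2q)$ of these smaller classes lies in $A_{j+1}$. It follows that the support of $\bb b$ has upper density at most $(1-1/(2q))^{j}$ for every $j$, and so $\bb b\simeq\bb 0$.
\end{proof}

The next lemma adapts the familiar fact that the poles of a rational series with regular coefficients are roots of unity \cite{AS92}.

\begin{lemma}\label{lem:roots}
Let $\bb a\in\CC^\infty$ be asymptotically $\ell$-regular, and suppose that $P(S)\bb a\simeq\bb 0$ for some $P\neq0$. Then $(S^m-1)^h$ annihilates $\tK_\ell(\bb a)$ for some $m,h\in\NN$.
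\end{lemma}
\begin{proof}
The shifts of $\bb a$ span a finite-dimensional subspace $U$ of $V$. By \eqref{eq:compose}, all shifts of $T_{q,r}\bb a$ lie in $T_{q,r}U$. Since finitely many sequences $T_{q,r}\bb a$ span $\tK_\ell(\bb a)$, the space
\[
Y:=\sum_{t\geq0}S^t\,\tK_\ell(\bb a)=\linspan\set{T_{\ell^j,r}\bb a}{j,r\in\NN_0}\subseteq V
\]
is finite-dimensional. It is invariant under $S$ and under each $T_{\ell,r}$.

Let $\bb v\in Y$ be an eigenvector of $S$. Its eigenvalue $\lambda$ is non-zero, since $S$ is injective. For some $r\in[\ell]$ the vector $T_{\ell,r}\bb v$ is non-zero, and by \eqref{eq:compose} it is an eigenvector with eigenvalue $\lambda^\ell$. So $\lambda,\lambda^\ell,\lambda^{\ell^2},\dots$ all lie in the finite spectrum of $S$ on $Y$, and $\lambda$ is a root of unity. The minimal polynomial of $S$ on $Y$ therefore divides some $(z^m-1)^h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
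By \eqref{eq:compose}, every $W_{k^i}(\bb a)$ lies in $\tK_k(\bb a)+S\tK_k(\bb a)$, and likewise for $\ell$. Hence there is $d\in\NN$ with
\begin{equation}\label{eq:d}
\dim\sum_{i\geq0}W_{k^i}(\bb a)\leq d,\qquad\dim\sum_{j\geq0}W_{\ell^j}(\bb a)\leq d.
\end{equation}
Apply Lemma \ref{lem:count} with $q=k^i>d^2$ and $Q_j=\ell^j$, and then apply Lemma \ref{lem:roots}.
\end{proof}

\section{Regular sequences}\label{sec:reg}

A $k$-regular sequence can satisfy a recurrence almost everywhere and yet follow different solutions on different intervals. The number of base-$k$ digits of $n$ is an example. To exclude this behaviour we use the base $\ell$ a second time.

\begin{theorem}[{Konieczny \cite[Thm.~7.2]{Kon24}}]\label{thm:main}
Suppose that $\bb a\in\ZZ^\infty$ is $k$-regular and asymptotically $\ell$-regular, where $k,\ell\geq2$ are coprime. Then there are $\bb a'\in\ZZ^\infty$ and $M,h\in\NN$ such that $\bb a\simeq\bb a'$, the sequence $\bb a'$ is $k$-regular over $\ZZ$, and it satisfies the linear recurrence $(S^M-1)^h\bb a'=\bb 0$.
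\end{theorem}

The use of an irrational rotation below is classical in proofs of Cobham's theorem, see \cite[Chpt.~11]{AS03}. Gluing along overlapping intervals is how Krebs concludes his proof \cite{Kre}.

\begin{proof}
Take $m,h$ from Proposition \ref{prop:rec} and put $D:=(S^m-1)^h$. Choose a finite set $\cF\subseteq\cN_\ell(\bb a)$ whose image in $V$ spans $\tK_\ell(\bb a)$. For $\bb f\in\cF$ we have $D\bb f\simeq\bb 0$, and $D\bb f$ is $k$-regular by Lemma \ref{lem:closure}. Thus $\sum_{\bb f\in\cF}\cK_k(D\bb f)$ is a finite-dimensional subspace of $\CC^\infty$, each member of which vanishes almost everywhere. A basis of this space has a common zero $x\in\NN$, and then the whole space vanishes at $x$. Put
\[
I(N):=\{xN,\ xN+1,\ \dots,\ (x+1)N-1\}.
\]
Evaluating $T_{k^i,r}D\bb f$ at $x$ for all $r\in[k^i]$, we see that $D\bb f$ vanishes on the whole of $I(k^i)$. So on $I(k^i)$ each $\bb f\in\cF$ coincides with an element of $\cE(m,h)$, namely the one that shares its $mh$ consecutive values starting at $xk^i$.

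Now fix $j\in\NN_0$ and let $i\to\infty$. For each $s\in[\ell^j]$, the sequence $T_{\ell^j,s}\bb a$ is equal almost everywhere to a linear combination of members of $\cF$. Hence it agrees with an element of $\cE(m,h)$, depending on $i$, at all but $o(k^i)$ points of $I(k^i)$. Interlacing these $\ell^j$ quasi-polynomials, we find that
\begin{equation}\label{eq:local}
\text{$\bb a$ agrees with an element of $\cE(m\ell^j,h)$ at all but $o(k^i)$ points of $I(k^i\ell^j)$.}
\end{equation}

The number $\log_k\ell$ is irrational, so its positive multiples are dense modulo $1$. We can thus fix $J$ so large that the increasing enumeration $N_1<N_2<\cdots$ of the set $\set{k^i\ell^j}{i\geq0,\ 0\leq j\leq J}$ satisfies
\[
N_{t+1}\leq\Big(1+\frac1{2x}\Big)N_t\qquad\text{for all large }t.
\]
Put $M:=m\ell^J$. By \eqref{eq:local} for the finitely many $j\leq J$, there are $\bb u^{(t)}\in\cE(M,h)$ such that $\bb a$ agrees with $\bb u^{(t)}$ at all but $o(N_t)$ points of $I(N_t)$.

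For large $t$, the interval $I(N_t)\cap I(N_{t+1})$ has $(x+1)N_t-xN_{t+1}\geq N_t/2$ elements. It therefore contains $Mh$ consecutive positions at which $\bb u^{(t)}$, $\bb a$ and $\bb u^{(t+1)}$ all agree. By Lemma \ref{lem:quasi}, the sequences $\bb u^{(t)}$ are eventually equal to a single $\bb a'\in\cE(M,h)$, which is integer-valued and $k$-regular over $\ZZ$.

Finally, the intervals $I(N_t)$ cover all large integers, and summing $J+1$ geometric series gives $\sum_{N_t\leq N}N_t\leq2(J+1)N$. Hence
\[
\#\set{n\in[N]}{a_n\neq a_n'}\leq O(1)+\sum_{N_t\leq N}o(N_t)=o(N).\qedhere
\]
\end{proof}

\section{Bases}\label{sec:bases}

The theorems of Cobham and Bell only require the bases to be multiplicatively independent. The same turns out to be true here.

\begin{theorem}\label{thm:independent}
Proposition \ref{prop:rec} and Theorem \ref{thm:main} hold for all multiplicatively independent $k,\ell\geq2$.
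\end{theorem}

In particular, an integer sequence that is asymptotically regular in two such bases satisfies, almost everywhere, a monic linear recurrence with integer coefficients. This is \cite[Conj.~7.5]{Kon24}. The change of base in the second half of the proof is a linear version of \cite[Lem.~3.2]{Kon24}.

\begin{proof}
The proof of Theorem \ref{thm:main} used coprimality only through Proposition \ref{prop:rec} and the irrationality of $\log_k\ell$. So let $\bb a\in\CC^\infty$ be asymptotically regular in both bases. By Lemma \ref{lem:roots}, it suffices to find a non-zero polynomial in $S$ that annihilates $\bb a$ in $V$. It is even enough to do so for each of the sequences $T_{L,c}\bb a$, $c\in[L]$, for one modulus $L$. Indeed, if $P$ is the product of the resulting polynomials, then $T_{L,c}P(S^L)\bb a=P(S)T_{L,c}\bb a\simeq\bb 0$ for all $c\in[L]$, and so $P(S^L)\bb a\simeq\bb 0$.

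Suppose first that some prime $p$ divides $k$ but not $\ell$. Take $d$ as in \eqref{eq:d} and $i$ with $p^i>d^2$. Write $k^i=Lq$, where $L$ divides a power of $\ell$ and $q$ is coprime to $\ell$. Then $q\geq p^i>d^2$. By \eqref{eq:compose} we have $W_Q(T_{L,c}\bb a)\subseteq W_{LQ}(\bb a)$ for all $Q\in\NN$ and $c\in[L]$. Hence Lemma \ref{lem:count} applies to each $T_{L,c}\bb a$, with this $q$ and with the moduli $\ell^j/L$ for large $j$.

We reduce the general case to this one. For a subspace $X\subseteq V$ put $\Phi_qX:=\sum_{r\in[q]}T_{q,r}X$, so that $\Phi_q\Phi_Q=\Phi_{qQ}$ by \eqref{eq:compose}. Consider
\[
X:=\sum_{i,j\geq0}\Phi_{k^i\ell^j}(\CC\bb a)=\sum_{\bb f\in\cF}\tK_k(\bb f),
\]
where $\cF\subseteq\cN_\ell(\bb a)$ is a finite set spanning $\tK_\ell(\bb a)$. This space is finite-dimensional by Lemma \ref{lem:closure}, and it contains $\Phi_kX$ and $\Phi_\ell X$. Among the numbers $L=k^i\ell^j$ choose one for which $Y:=\Phi_LX$ has the least dimension. Then $\Phi_kY=\Phi_L\Phi_kX\subseteq Y$, so $\Phi_kY=Y$ by minimality. Likewise, $\Phi_\ell Y=Y$.

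Let $\nu_p$ denote the $p$-adic valuation. Choose a prime $p\mid k$ that minimises $\nu_p(\ell)/\nu_p(k)$, and put $\alpha:=\nu_p(k)$, $\beta:=\nu_p(\ell)$ and $g:=\ell^\alpha/k^\beta$. Then $g$ is an integer not divisible by $p$, and $g\geq2$ by multiplicative independence. Moreover,
\[
\Phi_gY=\Phi_g\Phi_{k^\beta}Y=\Phi_{\ell^\alpha}Y=Y.
\]
Thus the sequences $T_{L,c}\bb a$, $c\in[L]$, which lie in $Y$, are asymptotically regular in the bases $k$ and $g$. The first case applies to each of them.
\end{proof}

We close by noting that one base in Theorem \ref{thm:main} has to be exact. The $\pm1$-valued sequence constructed in \cite[Sec.~4]{Kon23} is asymptotically regular in bases $2$ and $3$. It is not equal almost everywhere to a periodic sequence, and hence not to any quasi-polynomial.

\end{document}
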